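\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Metric dimension of the giant component]{Metric dimension of Erd\H os--R\'enyi graphs from the phase transition to connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric dimension of a graph is the least number of sensor vertices whose distances identify every vertex. For the random graph with $n$ vertices and average degree $d$ it has been studied for $d<1$ and above the connectivity threshold. We treat the range in between. For $1+\eps\le d\le(\frac12-\eps)\log n$ we show that Slater's formula for trees gives the metric dimension up to a bounded error, and gives it exactly for the giant component when $d\to\infty$. For each fixed $d>1$ this yields a law of large numbers with an explicit constant, and a central limit theorem. For $d=\rho\log n$ the giant has metric dimension of order $\log n\log\log n$ if $\frac12<\rho<1$, and of order $\log n$ if $\rho=1$. For $\rho>1$ we find the power of $\log n$ left undecided by D\'iaz, Hartle and Moore. Our starting point is the fringe-tree approach of Komj\'athy and \'Odor, which we carry over to graphs with many cycles.
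\end{abstract}
\maketitle

\section{Introduction}
Suppose that a signal leaves an unknown vertex of a graph $G$ at time zero and crosses one edge per unit of time. Some vertices, chosen beforehand, carry \emph{sensors} that record when the signal arrives. The sensors form a \emph{resolving set} if their records always determine the source. The least size $\beta(G)$ of a resolving set is the \emph{metric dimension} (MD), introduced by Slater \cite{Sla} and by Harary and Melter \cite{HM}.

\emph{Algorithmic aspects.} Computing the MD is NP-hard \cite{KRR}. On trees it equals a simple count $\sigma$ of pendant paths (Theorem \ref{thm:slater}). On a connected graph with cycles $\sigma$ is only a lower bound, and the general upper bounds pay for every independent cycle. For example, Bousquet, Deschamps, Parreau and Pelayo \cite{BDPP} prove $\beta\le\sigma+6(|E|-|V|+1)$. In a supercritical random graph this error term is at least linear in the number of vertices.

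\emph{Asymptotic results.} Let $G=G(n,p)$ be the Erd\H os--R\'enyi graph, let $d=np$, and let $\cC$ be its largest component. Mitsche and Ru\'e \cite{MR} proved a law of large numbers (LLN) and a central limit theorem (CLT) for $\beta(G)$ when $d<1$ is fixed, so that almost all vertices lie in tree components. Bollob\'as, Mitsche and Pra\l at \cite{BMP} treated $d\gg\log^5n$. They found that the MD zig-zags according to how close $n$ is to a power of $d$. D\'iaz, Hartle and Moore \cite{DHM} gave bounds down to $d=\rho\log n$ with $\rho>1$. At this density their bounds can differ by a power of $\log n$, and they leave the correct power open. We know of no earlier asymptotic result for $1<d\le\log n$.

\emph{Our contribution.} We determine the order of the MD throughout this missing range. Below, \emph{whp} means with probability tending to one, and $x_+=\max(x,0)$.

\begin{theorem}[Meta-theorem about the giant]\label{thm:meta}
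Fix $\eps>0$ and let $1+\eps\le d\le\log n+\log\log n$. Then whp
\[
\beta(\cC)=\Theta\big(nd^2e^{-2d}+(\log n-d)_+\log\log n+\log n\big).
\]
\end{theorem}

In particular, there is no zig-zag in this range. The first term comes from the fringe of the graph, and where it dominates we can say much more. Define the \emph{defect} by $\dfc(G)=\sum_H(\beta(H)-\sigma(H))$, where $H$ runs over the components of $G$. Every summand is non-negative.

\begin{theorem}[Slater's formula for random graphs]\label{thm:defect}
Fix $\eps>0$ and let $1+\eps\le d\le(\frac12-\eps)\log n$. Then $\dfc(G)$ is bounded in probability. If $d$ is bounded, then $\E\dfc(G)=O(1)$. If $d\to\infty$, then whp $\dfc(G)=0$, and so $\beta(\cC)=\sigma(\cC)$.
\end{theorem}

From this we obtain an LLN and a CLT for every fixed $d>1$ (Theorem \ref{thm:const}). We also close the gap in the exponent in \cite{DHM} (Theorem \ref{thm:above}). We do not treat $d\to1$, nor the window $\log n+\log\log n<d\le(1+o(1))\log n$, and we do not find the leading constant once the last two terms of Theorem \ref{thm:meta} dominate.

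\emph{Methodology.} Komj\'athy and \'Odor \cite{KO} observed that on a tree the MD is essentially a count of fringe subtrees in the sense of Aldous \cite{Ald}. Its limit can therefore be computed on a branching process. We use their idea in the giant component. The new task is to show that the sensors forced by the fringe also resolve the rest of the graph.

For this we grow the balls around two vertices simultaneously and follow the vertices that are closer to one than to the other. If there are many, they include a forced sensor. If there are few, then either they form pendant trees, or a rare cycle is present. The estimate for thin neighbourhoods is in the spirit of Riordan and Wormald's work on the diameter \cite{RW}.

When $d>\frac12\log n$ the fringe forces almost nothing, but vertices of small degree still decide the answer. A sensor gives substantial information about only boundedly many dyadic ranges of degrees, and there are about $\log\log n$ such ranges. We turn this into bounds by applying the random sampling of \cite{BMP} and the entropy bound of \cite{DHM} to one degree at a time.

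\emph{Other contexts.} The fringe method has been applied to a relaxed MD of random trees in \cite{MJD}. An adaptive version of the MD was studied for denser random graphs in \cite{OT}.

\emph{Organisation of the paper.} Section \ref{s:def} contains the definitions and the detailed results. Section \ref{s:method} introduces the tools, and Section \ref{s:proofs} gives the proofs.

\section{Definitions and numerical values for the limiting constants}\label{s:def}
We write $L=\log n$. The letters $c,C$ denote positive constants that may change from line to line and may depend on fixed parameters such as $\eps$. We always take $n$ large.

\begin{definition}[MD]
A vertex $w$ \emph{separates} $u$ and $v$ if $\dist(u,w)\ne\dist(v,w)$. A set is \emph{resolving} if each pair of distinct vertices is separated by one of its members. The least size of a non-empty resolving set is $\beta(G)$.
\end{definition}

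Distances between different components are infinite. As noted in \cite{MR}, $\beta(G)$ is the sum of the MDs of the components, less one if $G$ has an isolated vertex and $n\ge 2$.

\begin{definition}[Legs and Slater sets]
A \emph{leg} at $x$ is a path that avoids $x$, starts at a neighbour of $x$, ends at a leaf, and has all its vertices of degree at most two. Let $\ell(x)$ be the number of legs at $x$. We call $x$ \emph{exterior major} if $\deg x\ge3$ and $\ell(x)\ge1$. A \emph{Slater set} consists of the leaves of all but one of the legs at each exterior major vertex, together with one end of each path component, isolated vertices included. Its size is denoted by $\sigma(G)$.
\end{definition}

If $H$ is connected and not a path, then $\sigma(H)=\sum_x(\ell(x)-1)_+$. This is the number of leaves minus the number of exterior major vertices.

\begin{theorem}[\cite{Sla,HM,CEJO}]\label{thm:slater}
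Every connected graph $H$ satisfies $\beta(H)\ge\sigma(H)$, with equality if $H$ is a tree.
\end{theorem}

\subsection*{Constant average degree}
Put
\[
a=\frac{de^{-d}}{1-de^{-d}},\qquad \mu(d)=e^{-a}-1+a,\qquad \hat\mu(d)=\mu(d)+e^{-d}\Big(1+\frac a2-\frac{a^2}2\Big).
\]

\begin{theorem}[LLN and CLT]\label{thm:const}
If $np\to d\in(1,\infty)$, then
\[
\frac{\beta(\cC)}{|\cC|}\xrightarrow{p}\mu(d),\qquad\frac{\beta(G)}n\xrightarrow{p}\hat\mu(d).
\]
If $np=d>1$ is fixed, there is a deterministic sequence $\Sigma_n=\Theta(\sqrt n)$ such that $(\beta(\cC)-\E\beta(\cC))/\Sigma_n$ converges in distribution to a standard normal variable. The same holds for $\beta(G)$, with its own sequence $\Sigma_n$.
\end{theorem}

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
$d$ & $1$ & $1.5$ & $2$ & $3$ & $4$ & $5$\\\hline
$\mu(d)$ & 0.14077 & 0.10774 & 0.06108 & 0.01455 & 0.00304 & 0.00060\\\hline
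$\hat\mu(d)$ & 0.55340 & 0.35876 & 0.21221 & 0.06794 & 0.02203 & 0.00745\\\hline
\end{tabular}
\end{center}
The first column provides a check. The value $\mu(1)$ is the constant for uniform random trees \cite{MR,KO}, and $\hat\mu(1)$ is the limit of the subcritical constant of \cite{MR} as $d\uparrow1$.

\subsection*{Growing average degree}
\begin{theorem}[First-order asymptotics]\label{thm:growing}
Let $d\to\infty$. If $nd^2e^{-2d}\gg L\log L$, then whp $\beta(\cC)=(\frac12+o(1))nd^2e^{-2d}$. If $d\le L-2\log L$, then whp $\beta(G)=(1+o(1))ne^{-d}$.
\end{theorem}

\subsection*{Logarithmic average degree}
\begin{theorem}[Up to connectivity]\label{thm:log}
Let $0.4L\le d\le L+\log L$ and put $\Lambda=(L-d)_+\log L+L$. Then whp
$c\Lambda\le\beta(\cC)\le\sigma(\cC)+C\Lambda$.
\end{theorem}

\begin{theorem}[Above connectivity]\label{thm:above}
Let $d=\rho L$ with $\rho>1$ fixed. Let $\alpha_-<1<\alpha_+$ be the solutions of $x\log x-x+1=1/\rho$, and let $r$ be the integer for which $\gamma:=d^{r+1}/n$ lies in $[1,d)$. Then whp
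\[
\beta(G)=(\log n)^{1+o(1)}\min\big\{e^{\alpha_-\alpha_+\gamma},\,d/\gamma\big\}.
\]
\end{theorem}

For $\gamma=x\log d$ with $x>0$ fixed, the power of $\log n$ is thus $1+\min(1,\alpha_-\alpha_+x)$. The bounds of \cite{DHM} place it between $1+\min(1,\alpha_-x)$ and $1+\min(1,\alpha_+x)$.

\section{Method and discussion}\label{s:method}
\subsection{The fringe of the giant}
The following standard result takes the place of the fringe-tree theorems used in \cite{KO}.

\begin{theorem}[{see \cite[Chapter 2]{Hof}}]\label{thm:local}
Let $np\to d>1$, and let $\mathcal T$ be a Galton--Watson tree with Poisson$(d)$ offspring. Fix a radius and a finite rooted tree $T$. The proportion of vertices $x$ of $G$ whose ball of that radius is isomorphic to $T$ converges in probability to the probability that the root ball of $\mathcal T$ is isomorphic to $T$. This remains true if we also require $x\in\cC$ and $|\mathcal T|=\infty$, respectively.
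\end{theorem}

\subsection{Exploring from two sources}
Fix vertices $u,v$. Let $V_t$ be the set of vertices at distance $t$ from $\{u,v\}$. Write $V_{\le t}=V_0\cup\dots\cup V_t$, let $U_t$ be its complement, and put $b_t=|V_{\le t}|/n$ and $b_{-1}=0$.

A vertex is \emph{red} if it is strictly closer to $u$, \emph{blue} if it is strictly closer to $v$, and \emph{grey} otherwise. The red and blue vertices, which we call \emph{coloured}, are exactly those that separate $u$ and $v$. Let $A_t$ be the set of red vertices of $V_t$. Let $X_t$ and $Y_t$ be the numbers of coloured and of grey vertices in $V_t$. We allow $u=v$, in which case the $V_t$ are spheres.

A vertex of $U_t$ lies in $V_{t+1}$ if it has a neighbour in $V_t$. It is red if all these neighbours are red, and blue if they are all blue. In particular, $X_t=0$ implies $X_{t+1}=0$.

Let $\cF_t$ record the status of all pairs with an end in $V_{\le t-1}$. It determines $V_t$ and its colouring. Given $\cF_t$, the pairs inside $V_t\cup U_t$ are independent edges with probability $p$.

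\subsection{Reducing the defect to collisions}
\begin{definition}
A \emph{collision at step $t$} is a path of length one or two whose ends lie in $V_t$, with at least one end coloured, and whose middle vertex (if any) lies in $U_t$. Let $K_t$ be the number of collisions at steps $0,\dots,t-1$.
\end{definition}

\begin{lemma}\label{lem:collision}
Let $u\ne v$ lie in the same component. If there is at most one collision in total, then every Slater set separates $u$ and $v$.
\end{lemma}
\begin{proof}
The middle edge, or the middle two edges, of a shortest path from $u$ to $v$ form a collision with a red end and a blue end. Suppose it is the only one. Then no other edge at a coloured vertex lies inside a layer. Every other edge from a coloured vertex of $V_t$ to $V_{t+1}$ is the only edge from its upper end to $V_t$, so its ends have the same colour. Hence the red vertices induce a tree, the blue vertices induce a tree, and only the edges of the collision leave these trees.

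If the collision is an edge, the whole component is a tree of coloured vertices, and it meets the Slater set. Otherwise both trees hang from the middle vertex $x$ by one edge each. If one of them contains a vertex of degree at least three, then such a vertex farthest from $x$ has two coloured legs. If not, both trees are legs at $x$. Then either $x$ is exterior major, or the component is a path with both ends coloured. In every case the Slater set contains a coloured vertex.
\end{proof}

\subsection{Sampling and entropy}
The two parts of the next lemma are the arguments of \cite{BMP} and \cite{DHM}, restricted to a subset of the vertices.

\begin{lemma}\label{lem:tools}
Let $W$ be a set of vertices.
\begin{enumerate}[(i)]
\item If each pair in a non-empty family $\mathcal P$ is separated by at least $\theta|W|$ vertices of $W$, then at most $\lceil\theta^{-1}\log(2|\mathcal P|)\rceil$ vertices of $W$ suffice to separate all pairs in $\mathcal P$.
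\item If $R$ separates all pairs in $W$ and $\xi$ is uniform on $W$, then $\log|W|\le\sum_{w\in R}\mathsf H(\dist(w,\xi))$, where $\mathsf H$ is Shannon entropy.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), a random sample of this size leaves at most $1/2$ pairs unseparated on average. For (ii), the distances to $R$ determine $\xi$, and entropy is subadditive.
\end{proof}

\section{Proofs}\label{s:proofs}
\subsection{Slater's formula for random graphs}
In this subsection $1+\eps\le d\le(\frac12-\eps)L$. Put $s=\lceil e^{2d}L^2\rceil$ and $I=\lceil ne^{-d}/2\rceil$, and note that $sp\to0$. Let $\cG$ be the event that $G$ has at least $I+2$ isolated vertices and that, for every $t$, all balls of radius $t$ have at most $C_0Ld^t$ vertices.

\begin{lemma}\label{lem:good}
If $C_0=C_0(\eps)$ is large, then $\P(\cG^c)=O(e^d/n)$.
\end{lemma}
\begin{proof}
Chebyshev's inequality handles the isolated vertices. The size of a sphere of radius $t$ is dominated by the size $Z_t$ of generation $t$ of a branching process with Bin$(n,p)$ offspring. Now $\log\E e^{\theta Z_t}$ is at most the $t$-th iterate of the map $\theta\mapsto d(e^\theta-1)$, and this map is at most $d\theta(1+\theta)$ on $[0,1]$. For small $\theta_0=\theta_0(\eps)$, induction shows that the $i$-th iterate of $\theta_0d^{-t}$ is at most $2\theta_0d^{i-t}$ for all $i\le t$. Hence $\P(Z_t>CLd^t)\le n^{-4}$ for large $C$. Take a union bound over centres and radii, and sum the sphere sizes.
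\end{proof}

We next choose $\delta,y,\kappa\in(0,1)$ such that $f(z)=\exp(-(1-\delta)d(1-z))$ satisfies
\begin{equation}\label{eq:param}
f(y)\le\kappa y,\qquad\max(\kappa,d^2y)\le\lambda,
\end{equation}
for a constant $\lambda=\lambda(\eps)<1$. Let $M=1+7/\eps$, and let $d_0=d_0(\eps)$ be large.
\begin{itemize}
\item For $d>d_0$ take $\delta=1/10$, $y=d^{-M}$ and $\kappa=e^{-d/2}$.
\item For $d\le d_0$ we use the inequality $2\log d<d-1/d$, valid for all $d>1$. It says that $f(d^{-2})<d^{-2}$ when $\delta=0$. By compactness, there are $\delta>0$ and $\kappa<1$, depending only on $\eps$, for which $y=\kappa d^{-2}$ satisfies \eqref{eq:param}.
\end{itemize}

Fix $u\ne v$ and define the stopping time
\[
\tau=\min\{t:\ X_t=0\ \text{ or }\ X_t\ge s\ \text{ or }\ b_t>\delta/(3d)\}.
\]
Condition on $\cF_t$ and suppose that $\tau>t$. The vertices of $U_t$ become coloured vertices of $V_{t+1}$ independently, with a common probability $\pi$ satisfying $X_tp(1-p)^{|V_t|}\le\pi\le X_tp$. Hence $(|U_t|-3)\pi\ge(1-\delta)dX_t$. So if $\xi$ counts the newly coloured vertices among all but at most two specified vertices of $U_t$, then
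\begin{equation}\label{eq:step}
\E z^\xi\le f(z)^{X_t},\qquad\E[\xi z^\xi]\le dz\,X_tf(z)^{X_t}\qquad(0\le z\le1).
\end{equation}
These bounds remain valid if we also condition on edges inside $V_t$ and on edges at the specified vertices.

\begin{lemma}[Early extinction]\label{lem:die}
We have $\P(X_\tau=0,\ K_\tau\ge2)\le C\kappa d^4n^{-2}$.
\end{lemma}
\begin{proof}
Given $\cF_t$, there are at most $m_t=X_t(X_t+Y_t)$ choices for the ends of a collision at step $t$. So the expected number of collisions at this step is at most $m_t(p+np^2)\le2m_td^2/n$. Two distinct collisions are either edge-disjoint, or both have length two and share one edge. The expected number of pairs of collisions is therefore at most
\[
(2m_td^2/n)^2+2m_t|V_t|np^3\le6m_t^2d^4/n^2.
\]

Put $h_t=X_ty^{X_t}$ and
\[
\phi_t=\E[h_t;\ \tau>t,\ K_t=0],\qquad\psi_t=\E[(1+Y_t)h_t;\ \tau>t,\ K_t=1].
\]
By \eqref{eq:param} and \eqref{eq:step} we have $\phi_{t+1}\le dy\,\phi_t\le\lambda\phi_t$, so $\sum_t\phi_t\le C$. Below we use repeatedly that $\sup_{x\ge1}x^3\kappa^x\le C\kappa$, and that $Y_t=0$ when $K_t=0$.

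There are two contributions to $\psi_{t+1}$. Suppose first that $K_t=1$ and that step $t$ has no collision. Then every grey vertex of $V_{t+1}$ has a grey neighbour in $V_t$. A given vertex of $U_t$ has such a neighbour with probability at most $pY_t$, and it is then not coloured. Specifying this vertex in \eqref{eq:step}, we bound the conditional contribution by
\[
(1+dY_t)\,dy\,h_t\le\lambda(1+Y_t)h_t.
\]
Suppose next that $K_t=0$ and that step $t$ has exactly one collision. Then $Y_{t+1}\le1$. If we specify the middle vertex of the collision, then $h_{t+1}\le(1+\xi)y^\xi$. Summing over the possible collisions bounds the conditional contribution by
\[
2\cdot\frac{2X_t^2d^2}n\cdot2X_t(\kappa y)^{X_t}\le\frac{Cd^2}nh_t.
\]
Thus $\psi_{t+1}\le\lambda\psi_t+Cd^2\phi_t/n$. Since $\psi_0=0$, we get $\sum_t\psi_t\le Cd^2/n$.

By \eqref{eq:step}, $y^{X_{t\wedge\tau}}$ is a supermartingale. Hence $\P(X_\tau=0\mid\cF_{t+1})\le y^{X_{t+1}}$ on $\{\tau>t\}$. Given one or two specified collisions at step $t$, the conditional mean of $y^{X_{t+1}}$ is at most $(\kappa y)^{X_t}$. Summing over the step at which the second collision occurs gives
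\begin{align*}
\P(X_\tau=0,K_\tau\ge2)&\le\sum_t\E\Big[\frac{6X_t^4d^4}{n^2}(\kappa y)^{X_t};\ \tau>t,\ K_t=0\Big]\\
&\qquad+\sum_t\E\Big[\frac{2m_td^2}n(\kappa y)^{X_t};\ \tau>t,\ K_t=1\Big]\\
&\le C\kappa\Big(\frac{d^4}{n^2}\sum_t\phi_t+\frac{d^2}n\sum_t\psi_t\Big)\le\frac{C\kappa d^4}{n^2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Thin survival]\label{lem:thin}
We have $\P(\cG,\ 0<X_\tau<s)=o(n^{-2})$.
\end{lemma}
\begin{proof}
Let $y_0=1-1/s$ and $y_{i+1}=f(y_i)$. We first find $i_0$ such that $y_i\le y$ for all $i\ge i_0$. Note that $f$ maps $[0,y]$ into itself.

If $d\le d_0$, convexity and \eqref{eq:param} give $1-f(z)\ge(1+c)(1-z)$ on $[y,1]$. So we can take $i_0=O(\log s)=O(\log L)$. If $d>d_0$, then $1-f(z)\ge\min\{d(1-z)/3,1/2\}$ and $f(1/2)\le y$. So we can take $i_0=\lceil\log s/\log(d/3)\rceil+1$.

Iterating \eqref{eq:step} gives, on $\{\tau>t\}$,
\[
\E\big[X_{t+k}y_0^{X_{t+k}};\ \tau\ge t+k\mid\cF_t\big]\le X_t\prod_{i<k}dy_i.
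\]
Since $xy_0^x\ge1/e$ for integers $0<x<s$, it follows that
\begin{equation}\label{eq:tail}
\P(\tau>t+k\mid\cF_t)\le e\,s\,d^{i_0}(dy)^{k-i_0}\qquad(k\ge i_0).
\end{equation}
On the event in the lemma, the exploration stops because $b_\tau>\delta/(3d)$.

Let $d>d_0$ and put $k=\lfloor\log(n/L^3)/\log d\rfloor$. On $\cG$ we have $b_k\le2C_0/L^2<\delta/(3d)$, so the event forces $\tau>k$. As $\log s\le(1-2\eps)L+3\log L$ and $d_0$ is large, $k-i_0\ge\eps L/\log d$. Also $s\le n$ and $d^{i_0}\le n$. Hence \eqref{eq:tail} bounds the probability by $en^{2-(M-1)\eps}=en^{-5}$.

Let $d\le d_0$. Now $s=O(L^2)$, and the right side of \eqref{eq:tail} is at most $L^C(\lambda/d)^k$. In particular $\P(\tau>L^2)=o(n^{-2})$, so assume that $\tau\le L^2$. Before the first collision every layer has fewer than $s$ vertices. So the first collision occurs at some step $t<\tau$, and $|V_{\le t}|=O(L^4)$.

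Put $k=\lfloor\log(n/L^6)/\log d\rfloor$. Applying the ball bound to the vertices of $V_t$ gives $b_{t+1+k}\le1/L$ on $\cG$, so $\tau>t+1+k$. For each $t$, the first collision occurs at step $t<\tau$ with probability at most $2s^2d^2/n$. By \eqref{eq:tail}, applied at time $t+1$, the total probability is at most
\[
L^Cn^{-1}(\lambda/d)^k\le L^{C'}n^{-2}\lambda^k=o(n^{-2}),
\]
because $k\ge cL$.
\end{proof}

\begin{lemma}[A forced sensor is reached]\label{lem:wide}
The probability that $\cG$ holds, $X_\tau\ge s$, and some Slater set fails to separate $u$ and $v$ is at most $e^{-cL^2}$.
\end{lemma}
\begin{proof}
Given $\cF_\tau$, choose a set $A$ of $s$ coloured vertices of $V_\tau$. Reveal all pairs except those between $A$ and $U_\tau$. Let $J$ be the set of vertices of $U_\tau$ with no revealed edge. It contains all isolated vertices of $G$ other than $u,v$. So we may assume that $|J|\ge I$, and we keep exactly $I$ of its vertices.

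Each of them independently becomes a leaf attached to a given $x\in A$ with probability $p(1-p)^{s-1}\sim p$. Since $Ip\sim de^{-d}/2$, the vertex $x$ receives at least two leaves with probability at least $ce^{-2d}$. The numbers of leaves received by the vertices of $A$ are multinomial counts, hence negatively associated \cite{JP}. So with probability at least $1-\exp(-cse^{-2d})$ some $x\in A$ receives two.

As $\tau\ge1$, this vertex has degree at least three. Its two leaves share its colour, and every Slater set contains one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
Take a Slater set, and call a pair \emph{bad} if it lies in one component and is not separated by this set. Adding one vertex from each bad pair resolves every component. So $\dfc(G)$ is at most the number of bad pairs. By Lemma \ref{lem:collision}, a bad pair with $X_\tau=0$ has $K_\tau\ge2$. Lemmas \ref{lem:die}--\ref{lem:wide} now give
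\[
\E[\dfc(G);\cG]\le C\kappa d^4+o(1).
\]
This is bounded, and it tends to zero if $d\to\infty$. Lemma \ref{lem:good} and the bound $\dfc(G)\le n$ finish the proof.
\end{proof}

\begin{remark}
Two vertices of degree two with the same neighbours are separated only by themselves, so they force a sensor that $\sigma$ does not count. For fixed $d$ the expected number of such pairs tends to $d^4e^{-2d}/4$. The expected defect therefore does not tend to zero.
\end{remark}

\subsection{Metric dimension at constant average degree}
\begin{proof}[Proof of Theorem \ref{thm:const}, LLN]
By Theorem \ref{thm:defect} it suffices to treat $\sigma$. As in \cite{KO}, the probability $q$ that the subtree of a child of the root of $\mathcal T$ is a leg solves $q=e^{-d}+de^{-d}q$. So the root has Poisson$(a)$ legs, where $a=dq$, and independently Poisson$(d-a)$ other branches.

Almost surely no branch is an infinite path. Thus the number of legs at the root, and whether $\mathcal T$ is a path, are determined by a finite ball. Moreover $\ell(x)\le\deg x$, and the degrees have bounded second moments. Theorem \ref{thm:local} therefore applies to these quantities.

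The event $|\mathcal T|=\infty$ depends only on the branches that are not legs. Hence
\[
\sigma(\cC)/|\cC|\xrightarrow{p}\E(\mathrm{Poisson}(a)-1)_+=\mu(d).
\]
To obtain $\sigma(G)$ from $\sum_x(\ell(x)-1)_+$, subtract the number of inner vertices of path components and add the number of path components. The limiting densities of these two counts are $e^{-d}a^2/2$ and $e^{-d}(1+a/2)$, which gives $\hat\mu(d)$.
\end{proof}

For the CLT we use a martingale argument of the kind developed by Penrose \cite{Pen}.

\begin{proof}[Proof of Theorem \ref{thm:const}, CLT]
Call a component \emph{small} if it has at most $L^2$ vertices. Let $F$ be either $\sigma(G)$, or the sum of $\sigma(H)$ over the components $H$ that are not small. With probability $1-o(n^{-1/2})$, the only component that is not small is $\cC$; see the proof of \cite[Theorem 5.4]{JLR}. By Theorem \ref{thm:defect}, $F$ differs from $\beta(G)$, respectively $\beta(\cC)$, by $o(\sqrt n)$ in $L^1$. It suffices to prove that $\Sigma_n^2:=\Var F=\Theta(n)$ and that $F$ is asymptotically normal.

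\emph{Differences.} For a pair $e$, write $\Delta_eF=F(G+e)-F(G-e)$. We have
\[
\sigma(G)=\#\text{leaves}-\#\text{exterior major vertices}+\#\text{isolated vertices}-\#\text{non-trivial path components}.
\]
Adding $e$ can change whether $x$ is exterior major only if $x\in e$, or an end of $e$ lies on a leg at $x$ before or after the addition. At most six vertices change status, so $|\Delta_e\sigma|\le12$. Hence $|\Delta_eF|$ is at most $12$ plus the total size of the small components of $G-e$ that meet $e$. It follows that $|\Delta_eF|\le CL^2$. Also $\E(\Delta_eF)^2=O(1)$, since the size of a small component has an exponential tail. The Efron--Stein inequality gives $\Var F=O(n)$.

The value of $\Delta_eF$ can be found by a search that inspects the neighbourhoods of a set $Z_e$ of vertices. From each end of $e$, explore its component until it is exhausted or exceeds $L^2$ vertices. Then follow the paths of degree-two vertices that start at the ends of $e$, and those that start at the boundedly many vertices whose status may change. The maximum degree and the length of the longest such path have fourth moments $L^{O(1)}$. Hence $\E|Z_e|^2\le L^C$. Changing a pair $e'$ with no end in $Z_e$ does not affect the search, so
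\begin{equation}\label{eq:second}
\Big\|\sum_{e'}|\Delta_{e'}\Delta_eF|\Big\|_2\le CL^2n\,\big\||Z_e|\big\|_2\le nL^{C}.
\end{equation}

\emph{Lower bound on the variance.} A \emph{tuft} is a set of four vertices, in a component that is not small, that induces a tree, is joined to the rest of the graph by exactly one edge, and contains a vertex of degree at least three. Distinct tufts are disjoint, being sides of bridges of equal size in a component with more than eight vertices.

Condition on the collection of tufts and on all pairs that do not lie inside a tuft. Of the $16$ labelled trees on a tuft, $10$ are allowed: we exclude the six paths that start at the attachment vertex. Changing one allowed tree into another preserves the collection of tufts. So the trees are conditionally independent and uniform. No leg of a vertex outside a tuft enters it. The star centred at the attachment vertex contributes exactly one more to $F$ than each of the other nine trees. Thus $\Var F\ge\frac9{100}\E[\#\text{tufts}]$, and this is at least $cn$ by Theorem \ref{thm:local}.

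\emph{Normality.} Order the pairs as $e_1,e_2,\dots$, with edge indicators $\omega_i$, and write $\E_i$ for expectation given $\omega_1,\dots,\omega_{i-1}$. Then
\[
F-\E F=\sum_i(\omega_i-p)\,\E_i\Delta_{e_i}F
\]
is a martingale sum with increments $O(L^2)$. Its predictable variation $Q=p(1-p)\sum_i(\E_i\Delta_{e_i}F)^2$ has mean $\Sigma_n^2$, and
\[
|\Delta_{e_j}Q|\le CL^2p\sum_{i>j}\E_i|\Delta_{e_i}\Delta_{e_j}F|.
\]
The dual form of Doob's maximal inequality says that $\|\sum_i\E_iW_i\|_2\le2\|\sum_iW_i\|_2$ for $W_i\ge0$. With \eqref{eq:second} it gives $\|\Delta_{e_j}Q\|_2\le L^C$. By Efron--Stein, $\Var Q\le nL^C$, so $Q/\Sigma_n^2\to1$ in probability. Together with the increments being uniformly $o(\Sigma_n)$, this is the hypothesis of the martingale CLT \cite[Corollary 3.1]{HH}.
\end{proof}

\subsection{Metric dimension at logarithmic average degree}
In this subsection $0.4L\le d=O(L)$. Let $N_k(W)$ be the number of vertices of degree $k$ in a set $W$, and let $N_k$ be their total number. For $k\le10d$,
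\[
\nu_k:=\E N_k=(1+o(1))\,ne^{-d}d^k/k!.
\]
Call $k$ \emph{abundant} if $2\le k\le10d$ and $\nu_k\ge d^{20}$. Call a vertex \emph{light} if its degree is at most $d/100$.

\begin{lemma}\label{lem:structure}
Whp the following hold. The maximum degree is at most $10d$. Every vertex of degree at least two lies in $\cC$. Every ball of radius $10$ contains at most one cycle, at most two light vertices, and never both a cycle and a light vertex. Finally, $\nu_k/2\le N_k\le2\nu_k$ for all abundant $k$.
\end{lemma}
\begin{proof}
The first claim follows from Chernoff's bound. Counting spanning trees, the expected number of vertices in components of size between $3$ and $n/2$ is at most
\begin{equation}\label{eq:small}
n\sum_{3\le k\le n/2}(ed)^ke^{-dk(1-k/n)}=O(nd^3e^{-3d}),
\end{equation}
where we treat $k\le6$ and $k\ge7$ separately. This estimate holds whenever $d\to\infty$ and $d=O(L)$, and here it is $o(1)$.

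A vertex has at most $d/100$ neighbours outside a given bounded set with probability at most $e^{-0.94d}$. So the expected numbers of bounded connected subgraphs with two cycles, with three light vertices, and with a cycle and a light vertex are at most $d^C/n$, $nd^Ce^{-2.82d}$ and $d^Ce^{-0.94d}$. All three tend to zero.

Conditioning on the pair joining two vertices gives $\Var N_k\le\nu_k+Cp\nu_k^2$. The last claim follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{lem:count}
Whp the following hold for all $u,v$ (possibly equal), all $t$ and all abundant $k$.
\begin{enumerate}[(i)]
\item If $Z$ stands for $A$ or $V$, and $|Z_t|\ge\sqrt d$, then $|Z_{t+1}|=d|Z_t|\big(1+O(|Z_t|^{-1/3}+db_t)\big)$.
\item $N_k(V_{t+1})\le C\nu_ke^{db_{t-1}}kb_t+d^4$ and $N_k(U_{t+1})\le C\nu_ke^{db_{t-1}}(1-b_t)^k+d^4$.
\item Put $\theta=\min(1,k|A_t|/n)\,(1-b_t+|A_t|/n)^k$. If $b_t\le1/4$ and $\theta\ge d^{-10}$, then $N_k(A_{t+1})\ge c\theta\nu_k$.
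\end{enumerate}
\end{lemma}
\begin{proof}
We condition on $\cF_t$ and show that each claim fails with probability $o(n^{-4})$. A union bound then completes the proof.

(i) The variable $|Z_{t+1}|$ is binomial, with mean between $d|Z_t|(1-2db_t)$ and $d|Z_t|$. It deviates from its mean by more than $d|Z_t|^{2/3}$ with probability at most $2\exp(-d|Z_t|^{1/3}/3)$.

(ii) Let $W$ be the set being counted, and put $j=\lceil d^2\rceil$. Given $j$ vertices of $U_t$, the probability that they are pairwise non-adjacent and all lie in $W$ is at most $\varpi^j$, where
\[
\varpi=\frac{d^k}{k!}(1-p)^{n(1-b_{t-1})-j-k}\,g\le\frac{2\nu_k}ne^{db_{t-1}}g.
\]
Here $g=kb_t$ in the first case and $g=(1-b_t)^k$ in the second. On the other hand, all vertices of $W$ have degree $k$. Choosing greedily, we find at least $(|W|-j(k+1))_+^j$ ordered $j$-tuples of distinct, pairwise non-adjacent vertices in $W$. By Markov's inequality, $\P(|W|>en\varpi+j(k+1))\le e^{-j}$.

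(iii) Split $U_t$ into blocks of size between $n/(20d)$ and $n/(10d)$. A block $B$ spans at most $|B|/20$ edges on average. So, except with probability $e^{-cn/d}$, at least half of its vertices are isolated in $G[B]$.

Given $G[B]$, these vertices choose their neighbours independently. Such a vertex is counted by $N_k(A_{t+1})$ if it has exactly $k$ neighbours, all in $W=(U_t\setminus B)\cup A_t$, and at least one of them in $A_t$. This has probability at least
\[
\binom{|W|}kp^k(1-p)^n\Big(1-\Big(1-\frac{|A_t|}{|W|}\Big)^k\Big)\ge\frac{c\theta\nu_k}n,
\]
where we used $k|B|/n\le1$ and $b_t\le1/4$. The count in $B$ thus dominates a binomial variable with mean $c\theta\nu_k|B|/n\ge cd^9$. Apply Chernoff's bound to each block and sum.
\end{proof}

We assume the conclusions of these two lemmas from now on. Fix a small absolute constant $\eta\le1/64$.

\begin{lemma}\label{lem:growth}
Let $k=\deg u\ge\max(2,\deg v)$, and let $t$ be the first time with $b_t>\eta/d$. Then $b_t\le2\eta$. For $3\le i\le t$ we have $|V_i|=\Theta(kd^{i-1})$ and $b_i\le2|V_i|/n$. If $u\ne v$, then also $|A_i|=\Theta(kd^{i-1})$.
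\end{lemma}
\begin{proof}
Delete $u$ from its ball of radius $10$. Call a neighbour of $u$ \emph{clean} if its component in what remains is a tree, is joined to $u$ by one edge, and contains neither $v$ nor a light vertex.

If $u$ is not light, all but at most five of its neighbours are clean. If $u$ is light, then so is $v$, and the ball has no cycle and at most one further light vertex. In that case all but at most one of the neighbours are clean. Either way, at least $k/2$ neighbours are clean.

Each clean neighbour contributes at least $(d/100-1)^2$ vertices to $V_3$, and these are red if $u\ne v$. Since $|V_i|\le2k(10d)^{i-1}$ for $1\le i\le3$, the claims hold for $i=3$.

Now apply Lemma \ref{lem:count}(i) inductively. For $i<t$ we have $db_i\le\eta$, so each step multiplies the layer sizes by a factor between $d/2$ and $3d/2$. The relative errors are therefore bounded by two geometric series, with total $O(\eta)+o(1)$. The claims follow.
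\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $\cK$ be the set of powers of two in $[32,d]$. Since $d\le L+\log L$, all its members are abundant.

\emph{Upper bound.} Start with a Slater set, which separates any two leaves with a common neighbour. We will add sensors with degrees in $\cK$ that separate all pairs in $\cC$ not consisting of two leaves. They then also separate two leaves with distinct neighbours, because they separate those neighbours.

Take $u\ne v$, and $k,t$ as in Lemma \ref{lem:growth}. Let $j$ be the largest member of $\cK$ with $j\le1/b_t$. Since $\eta/d<b_t\le1/32$, it exists and
\begin{equation}\label{eq:scale}
j=\Theta(1/b_t)=\Theta\big(nd^{1-t}/k\big).
\end{equation}
As $|A_t|\ge cb_tn$, Lemma \ref{lem:count}(iii) applies to degree $j$ with $\theta\ge c$. So a constant fraction of the vertices of degree $j$ separate $u$ and $v$.

For each power of two $i\in[2,10d]$, let $\mathcal P_i$ be the family of pairs in $\cC$ whose larger degree lies in $[i,2i)$. Since $32\le j\le d$, relation \eqref{eq:scale} leaves only $O(1)$ values of $t$, and hence of $j$, for the pairs in $\mathcal P_i$. By Lemma \ref{lem:tools}(i), $O(1+\log(1+|\mathcal P_i|))$ sensors separate all of them.

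For $2i\le d$, the expected number of vertices of degree below $2i$ is at most $2ne^{-d}(ed/2i)^{2i}$. By Markov's inequality, whp none of these numbers exceeds its bound by more than a factor $L$. Then
\[
\log(1+|\mathcal P_i|)\le C\big((L-d)_++i\log(ed/i)+\log L\big).
\]
For the $O(1)$ remaining values of $i$ we use $|\mathcal P_i|\le n^2$. Summing over $i$ gives $O(\Lambda)$ additional sensors.

\emph{Lower bound.} Let $R$ resolve $\cC$. Replace each leaf in $R$ by its neighbour. The new set is no larger, and it still separates all pairs of vertices of degree at least two. Let $\cK'=\{k\in\cK:k\ge\sqrt d\}$. For $k\in\cK'$ the number $\nu_k$ exceeds every fixed power of $d$. Let $\xi_k$ be a uniform vertex of degree $k$.

Fix a vertex $w$ of degree at least two, and explore with $u=v=w$. Take $t$ as in Lemma \ref{lem:growth}, and put $D_k=\dist(w,\xi_k)$. Lemma \ref{lem:count}(ii) and the geometric growth of the $b_i$ give
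\begin{equation}\label{eq:profile}
\P(D_k\le i+1)\le Ckb_i+d^{-20}\quad(i\le t),\qquad\P(D_k>t+1)\le Ce^{-kb_t}+d^{-20}.
\end{equation}
These probabilities refer to $\xi_k$ only.

We also need the next layer. Given $\cF_t$, the variable $|U_{t+1}|$ is binomial with mean at most $ne^{-d|V_t|/n}\le ne^{-db_t/2}$. The number $ne^{-db_t/3}$ is at least $\sqrt n$, and it exceeds this mean by a factor of at least $e^{\eta/6}$. By Chernoff's bound, whp $1-b_{t+1}\le e^{-db_t/3}$ for all $w$. Applying Lemma \ref{lem:count}(ii) at time $t+1$, we get
\[
\P(D_k>t+2)\le Ce^{-db_t(k/3-1)}+d^{-20}\le2d^{-20}.
\]

The binary entropy function satisfies $\mathsf h(x)\le2\sqrt{\min(x,1-x)}$. By the chain rule, \eqref{eq:profile} and $b_{t-1}\le\eta/d$,
\begin{align*}
\mathsf H(D_k)&\le\sum_{i\le t+2}\mathsf h(\P(D_k\le i))+\P(D_k>t+2)\log n\\
&\le C\sqrt{k/d}+C\min\big\{\sqrt{kb_t},\,e^{-kb_t/2}\big\}+d^{-5}.
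\end{align*}
Summed over the powers of two $k\in\cK'$, this is at most a constant that does not depend on $w$. Lemma \ref{lem:tools}(ii), applied to each $k$, now gives
\[
C|R|\ge\sum_{k\in\cK'}\log N_k\ge\sum_{k\in\cK'}\big(L-d+k-C\log L\big)\ge c\Lambda.
\]
In the last step we used $|\cK'|=\Theta(\log L)$, $\max\cK'>d/2$ and $d\le L+\log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Fix a small $\eps>0$. For $k\sim xd$ we have $\nu_k=n^{1-\rho(x\log x-x+1)+o(1)}$. So $\nu_k\ge n^c$ when $x\in(\alpha_-,\alpha_+)$ is fixed, and whp all degrees lie between $(\alpha_--\eps)d$ and $(\alpha_++\eps)d$. Note that $\alpha_+<e$. Whp $G$ is connected and has diameter $O(L)$ \cite{CL}.

By Lemma \ref{lem:structure}, two vertices have at most two common neighbours. Hence $|A_1|\ge\deg u-3$ for $u\ne v$, and we can iterate Lemma \ref{lem:count}(i) from $t=1$. For $1\le i\le r-1$, both $|A_i|$ and the size of the sphere of radius $i$ about $u$ are $(1+o(1))d^{i-1}\deg u$. The same holds for $i=r$ if $\gamma\le d/\log d$, since the last step has relative error $O(\gamma/d)+o(1)$. Recall that $d^r/n=\gamma/d$.

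\emph{Upper bound.} Apply Lemma \ref{lem:count}(iii) with $t=r-1$ and $k=\lfloor d\rfloor$. It gives $\theta\ge c\gamma/d$ for every pair. So $\beta(G)=O(Ld/\gamma)$ by Lemma \ref{lem:tools}(i). This suffices unless $e^{\alpha_-\alpha_+\gamma}\le d$.

In that case take $t=r$ and $k=\lceil(\alpha_-+\eps)d\rceil$. The vertices of $V_r\setminus A_r$ lie on the sphere of radius $r$ about $v$, so $b_r-|A_r|/n\le(\alpha_++2\eps)\gamma/d$. Also $k|A_r|/n\ge c$. Hence $\theta\ge c\,e^{-\alpha_-\alpha_+\gamma}d^{-O(\eps)}$, and $\beta(G)\le L^{1+O(\eps)}e^{\alpha_-\alpha_+\gamma}$.

\emph{Lower bound.} Let $k=\lfloor(\alpha_+-\eps)d\rfloor$, and let $D$ be the distance from a fixed vertex $w$ to a uniform vertex of degree $k$. If $\gamma\le d/\log d$, then Lemma \ref{lem:count}(ii) gives
\[
\P(D\ne r+1)\le C\chi,\qquad\text{where }\chi:=\gamma/d+e^{-(\alpha_-\alpha_+-C\eps)\gamma}.
\]
Since $D$ takes $O(L)$ values and $\chi\ge1/d$, this implies $\mathsf H(D)\le C\chi\log L$. If $\gamma>d/\log d$, then simply $\mathsf H(D)\le C\log L\le C\chi\log^2L$. Lemma \ref{lem:tools}(ii) yields
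\[
\beta(G)\ge\frac{cL}{\chi\log^2L}\ge L^{1-O(\eps)}\min\big\{e^{\alpha_-\alpha_+\gamma},d/\gamma\big\}.
\]
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Combining the regimes}
\begin{lemma}\label{lem:sigma}
If $d\to\infty$ and $d=O(L)$, then whp $\sigma(\cC)=(\frac12+o(1))nd^2e^{-2d}+o(L)$.
\end{lemma}
\begin{proof}
Let $\ell_1(x)$ be the number of leaves adjacent to $x$, and put $S=\sum_x\binom{\ell_1(x)}2$. Then
\[
\E S=n\binom{n-1}2p^2(1-p)^{2n-5}\sim\tfrac12nd^2e^{-2d}.
\]
Distinguishing disjoint from overlapping pairs of leaves gives $\Var S\le C\,\E S+Cp(\E S)^2$. So whp $S=(1+o(1))\E S+o(L)$. Next,
\[
\Big|(\ell(x)-1)_+-\binom{\ell_1(x)}2\Big|\le\binom{\ell(x)}2-\binom{\ell_1(x)}2+\binom{\ell_1(x)}3.
\]
The right side counts pairs of legs at $x$ with $k\ge3$ vertices in total, and triples of leaves at $x$. The union bound used for \eqref{eq:small} shows that its sum over $x$ has mean $O(nd^3e^{-3d})$. The sum of $(\ell(x)-1)_+$ over $x\notin\cC$ is at most the number of vertices counted in \eqref{eq:small}. Both errors have mean $o(\E S)$, and Markov's inequality finishes the proof.
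\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:meta} and \ref{thm:growing}]
Passing to subsequences, we may assume that one of three cases holds.

If $d$ converges to a finite limit, we use the LLN in Theorem \ref{thm:const}. The constants are uniform because $\mu(d)/(d^2e^{-2d})$ and the limit of $|\cC|/n$ are bounded above and away from zero on $[1+\eps,\infty)$. If $d\to\infty$ and $d\le0.4L$, we use Theorem \ref{thm:defect} and Lemma \ref{lem:sigma}. If $d\ge0.4L$, we use Theorems \ref{thm:slater} and \ref{thm:log} together with Lemma \ref{lem:sigma}. This proves Theorem \ref{thm:meta} and the first claim of Theorem \ref{thm:growing}.

For the second claim, note that $ne^{-d}\ge L^2$, so whp there are $(1+o(1))ne^{-d}$ isolated vertices. By Theorem \ref{thm:meta}, $\beta(\cC)=o(ne^{-d})$. By \eqref{eq:small} and a count of isolated edges, the remaining components have $o(ne^{-d})$ vertices in total. Summing over the components completes the proof.
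\end{proof}

\end{document}
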